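\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bd}{\partial}
\newcommand{\pt}{\mathrm{pt}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Adjunction inequalities in codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound from below the Floer homology of a three-manifold embedded in a four-manifold, in terms of the Seiberg-Witten basic classes. Applied to cyclic covers, the bound detects a smooth analogue of the Thurston norm. Every elliptic surface with a section, $b_1>0$ and $\chi_h\geq 3$ is homeomorphic to a symplectic manifold in which the least complexity of a smooth hypersurface dual to a primitive class $\phi\in H^1$ grows linearly with $\phi$, although every such class is dual to a locally flat three-torus. Arbitrarily fast linear growth occurs within one homeomorphism type for every finitely presented fundamental group with infinite abelianization.
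\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper gives inequalities of adjunction type for three-manifolds embedded in a smooth four-manifold $X$. For embedded surfaces, the higher type inequalities of Ozsv\'ath and Szab\'o~\cite{OS} and of Mu\~noz~\cite{Mu} rest on an upper bound for the nilpotency order of the point class on the Floer homology of $\Sigma\times S^1$. He, Li and Wang~\cite{HLW} have now shown that every four-manifold with $b^+>1$ has Seiberg-Witten simple type, so that the closed invariants never see a positive power of the point class $U$. We use simple type in another way. It turns the basic classes into a lower bound for the \emph{number} of cyclic $\RR[U]$-summands in the Floer homology of an arbitrary separating hypersurface.

The question we address with this bound is the four-dimensional version of the one behind the Thurston norm~\cite{Th}: how simple can a hypersurface dual to a class $\phi\in H^1(X;\ZZ)$ be? We show that the answer depends on the smooth structure to an unbounded extent. It can stay bounded in the topological category and grow like a norm in the smooth one.

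We need some notation. Four-manifolds are smooth, closed, connected and oriented unless we say otherwise. Let $b^+(X)>1$ and fix a homology orientation. If the expected dimension $d(\frs)$ of a spin$^c$ structure is even and non-negative, then $SW_X(\frs)$ is the evaluation of $U^{d(\frs)/2}$ on the moduli space; otherwise it is zero. For $\kappa\in H^2(X;\RR)$ put
$$
w_X(\kappa)=\sum_{c_1(\frs)=\kappa} SW_X(\frs).
$$
We call $\kappa$ a \emph{basic class} if $w_X(\kappa)\neq 0$. For a closed connected oriented three-manifold $Y$, let $r(Y)$ be the dimension of its Heegaard Floer homology $\widehat{HF}(Y;\RR)$. Our basic inequality is the following.

\begin{thm}
\label{thm:0}
Let $X=X_1\cup_Z X_2$ be split along a connected hypersurface $Z$, with $b^+(X_1)>0$ and $b^+(X_2)>0$. Let $\kappa_1,\ldots,\kappa_q$ be basic classes of $X$. Suppose that for $i<j$ there is no basic class which agrees with $\kappa_i$ on $X_1$ and with $\kappa_j$ on $X_2$. Then
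$$
r(Z)\geq q.
$$
\end{thm}

To state the main results we need a measure of complexity for hypersurfaces.

\begin{defn}
\label{def:c}
The \emph{complexity} of $Y$ is $|Y|=b_1(Y)+\log_2 r(Y)$. For a primitive class $\phi\in H^1(X;\ZZ)$, let $c_X(\phi)$ be the least complexity of a connected smooth hypersurface $Y\subset X$ dual to $\phi$.
\end{defn}

The complexity is additive under connected sums and vanishes for $S^3$. For $S^1\times\Sigma$ it is comparable to the genus of $\Sigma$. Every connected non-separating hypersurface is dual to a primitive class.

\begin{thm}
\label{thm:A}
Let $E$ be a relatively minimal elliptic surface with a section over a curve of genus $h\geq 1$, with $\chi_h(E)\geq 3$. Let $\|\cdot\|$ be any norm on $H^1(E;\RR)$. There are a symplectic four-manifold $X$ homeomorphic to $E$, an identification $H^1(X;\ZZ)=H^1(E;\ZZ)$ and a constant $C$ such that
\begin{equation}
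\label{eqn:main}
\|\phi\|\leq c_X(\phi)\leq C\|\phi\|
\end{equation}
for all primitive $\phi$. On the other hand, every primitive class of $X$ is dual to a locally flat three-torus.
\end{thm}

In particular, a given three-manifold represents only finitely many primitive classes of $X$ smoothly, while $T^3$ represents all of them topologically. The estimate~\eqref{eqn:main} does not depend on special features of surface groups.

\begin{thm}
\label{thm:B}
Let $G$ be a finitely presented group with infinite abelianization. There is a symplectic four-manifold $X_0$ with $\pi_1(X_0)=G$ with the following property. For every norm on $H^1(X_0;\RR)$ there are a symplectic four-manifold $X$ homeomorphic to $X_0$, an identification $H^*(X)=H^*(X_0)$ and a constant $C$ for which~\eqref{eqn:main} holds. The function $w_X$ is, up to sign, independent of the norm.
\end{thm}

Two applications follow at once.

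\begin{cor}
\label{cor:C}
\begin{enumerate}
\item For the manifolds $X$ of theorems~\ref{thm:A} and~\ref{thm:B}, the diffeomorphism group acts on $H^1(X;\ZZ)$ through a finite group. In theorem~\ref{thm:A}, the image of the homeomorphism group contains $\mathrm{Sp}(2g,\ZZ)$ with $g=h$.
\item There is a simply connected topological four-manifold $P$ such that, for every $N$, the manifold $P\#(S^1\times S^3)$ has a smooth structure which is symplectic and in which every connected non-separating hypersurface has complexity at least $N$.
\end{enumerate}
\end{cor}

Floer homology has been used before to constrain hypersurfaces. Morgan and Szab\'o~\cite{MS} bound the complexity of $h$-cobordisms in this way. Fr\o yshov~\cite{Fr} and Zemke~\cite{Ze} write four-manifold invariants as Lefschetz numbers on the Floer homology of a non-separating hypersurface. Levine and Ruberman~\cite{LR} study the correction terms of cross-sections. The lower bounds that come from Alexander modules, as in~\cite{McM}, are homotopy invariant, and so they stay bounded for the manifolds of theorem~\ref{thm:A}. As far as we know, no growth of the kind~\eqref{eqn:main} has been shown to be an effect of the smooth structure alone.

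Several of our tools are borrowed. Fintushel and Stern~\cite{FS2} used covers to distinguish manifolds with equal Seiberg-Witten invariants. The manifold $X_0$ is a variant of Gompf's~\cite{Go}. The hypothesis of theorem~\ref{thm:0} is the ``fooling set'' condition of communication complexity~\cite{KN}. The new ingredient is a system of tori whose lifts to a cyclic cover form long chains. Their basic classes link the two sides of every hypersurface, however it is embedded, and the number of chains grows with $\phi$.

The scope of these results is limited in three ways. They do not improve the genus bounds for surfaces. They determine $c_X$ only up to a constant factor. Finally, they concern Floer homology and Betti numbers, and we do not know whether the Heegaard genus of the hypersurfaces must also grow.

Section~\ref{sec:floer} bounds the rank of a matrix of Seiberg-Witten invariants by $r(Z)$. Section~\ref{sec:tori} constructs the manifolds, identifies their homeomorphism type and gives the upper bound in~\eqref{eqn:main}. Section~\ref{sec:covers} describes the basic classes of their cyclic covers. The theorems above are proved in section~\ref{sec:proofs}.

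\section{Floer homology of a separating hypersurface}
\label{sec:floer}

Let $Z$ be a closed connected oriented three-manifold and $\eta$ a real $1$-cycle in $Z$. We use the monopole Floer homology $\widehat{HM}(Z;\Gamma_\eta)$ with the real local coefficients of~\cite[section 3.7]{KM}, summed over all spin$^c$ structures. It is an $\RR[U]$-module. The reduced group $HM(Z;\Gamma_\eta)$ is a finite dimensional $U$-invariant subspace of it.

Write $\widetilde{HM}(Z;\Gamma_\eta)$ for the homology of the mapping cone of $U$ on the Floer complex. By the isomorphism between monopole and Heegaard Floer homology~\cite{KLT},
\begin{equation}
\label{eqn:r}
\dim \widetilde{HM}(Z;\Gamma_0)=r(Z).
\end{equation}
Recall also from~\cite{OS2} that $r(-Y)=r(Y)$ and $r(Y\# Y')=r(Y)\,r(Y')$.

We need two further results. The first is the pairing formula.

\begin{thm}[{\cite[sections 3.5--3.9]{KM}}]
\label{thm:pairing}
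Let $X=X_1\cup_Z X_2$ with $Z$ connected and $b^+(X_i)>0$ for $i=1,2$. Each real $2$-chain $\nu_1$ in $X_1$ with $\bd\nu_1=\eta$ determines an element $\psi(\nu_1)\in HM(Z;\Gamma_\eta)$. Each real $2$-chain $\nu_2$ in $X_2$ with $\bd\nu_2=-\eta$ determines a linear functional $\psi^*(\nu_2)$ on this space. For all $l\geq 0$ they satisfy
$$
\psi^*(\nu_2)\bigl(U^l\psi(\nu_1)\bigr)=\sum_{d(\frs)=2l} SW_X(\frs)\,e^{\langle c_1(\frs),[\nu_1+\nu_2]\rangle}.
$$
\end{thm}

\begin{thm}[{\cite[corollary 1.3]{HLW}}]
\label{thm:simple}
If $b^+(X)>1$ and $SW_X(\frs)\neq 0$, then $d(\frs)=0$.
\end{thm}

For symplectic manifolds theorem~\ref{thm:simple} is due to Taubes~\cite{T3}. Only that case is needed for theorems~\ref{thm:A} and~\ref{thm:B}.

For the rest of this section $X=X_1\cup_Z X_2$ is as in theorem~\ref{thm:pairing}. Represent a basis of $H_2(X;\RR)$ by cycles transverse to $Z$. This gives chains $\nu_1(z)$, $\nu_2(z)$ and a cycle $\eta(z)=\bd\nu_1(z)$, all linear in $z\in H_2(X;\RR)$, with $[\nu_1(z)+\nu_2(z)]=z$. A statement holds \emph{for generic $z$} if it holds outside a countable union of proper real analytic subsets.

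\begin{lem}
\label{lem:generic}
For generic $z$, the kernel of $U$ on $HM(Z;\Gamma_{\eta(z)})$ has dimension at most $r(Z)$.
\end{lem}

\begin{proof}
By the exact sequence of the mapping cone, the kernel of $U$ on $\widehat{HM}$ is a quotient of $\widetilde{HM}$. So it is enough to bound the dimension of $\widetilde{HM}(Z;\Gamma_{\eta(z)})$.

Fix a metric and an admissible perturbation. The generators of the cone complex do not depend on $z$. For each spin$^c$ structure there are finitely many of them in each degree. Between two critical points only finitely many moduli spaces of a given dimension are non-empty~\cite[section 16]{KM}. Hence each matrix entry of the differential is a finite linear combination of exponentials of linear functions of $z$.

For each spin$^c$ structure and each degree, the differential therefore has its maximal rank outside a proper analytic subset. So for generic $z$ each homogeneous part of the homology has dimension at most its value at $z=0$. Now apply~\eqref{eqn:r}.
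\end{proof}

For $\alpha_i\in H^2(X_i;\RR)$ define
\begin{equation}
\label{eqn:matrix}
A_z(\alpha_1,\alpha_2)=\sum_{\kappa|_{X_1}=\alpha_1,\ \kappa|_{X_2}=\alpha_2} w_X(\kappa)\,e^{\langle\kappa,z\rangle}.
\end{equation}
We regard $A_z$ as a matrix. It has finitely many non-zero entries.

\begin{prop}
\label{prop:rank}
For generic $z$, the rank of $A_z$ is at most $r(Z)$.
\end{prop}

\begin{proof}
Take $z_i\in H_2(X_i;\RR)$ and represent $z_i$ by a cycle in $X_i$. Adding it to $\nu_i(z)$ does not change $\eta(z)$. Put $\psi_{z_1}=\psi(\nu_1(z)+z_1)$ and $\psi^*_{z_2}=\psi^*(\nu_2(z)+z_2)$. Theorems~\ref{thm:pairing} and~\ref{thm:simple} give
\begin{equation}
\label{eqn:kernel}
\psi^*_{z_2}(\psi_{z_1})=\sum_{\alpha_1,\alpha_2}A_z(\alpha_1,\alpha_2)\,e^{\langle\alpha_1,z_1\rangle}e^{\langle\alpha_2,z_2\rangle},
\end{equation}
and $\psi^*_{z_2}(U^l\psi_{z_1})=0$ for $l>0$.

Let $B\subset HM(Z;\Gamma_{\eta(z)})$ be the $\RR[U]$-submodule generated by all the $\psi_{z_1}$. Every $\psi^*_{z_2}$ vanishes on $UB$. So the function~\eqref{eqn:kernel}, seen as a matrix indexed by $(z_1,z_2)$, has rank at most $\dim B/UB$. Exponentials of distinct linear functions are linearly independent, so this rank equals the rank of $A_z$. Since $B$ is finite dimensional, $\dim B/UB=\dim\ker(U|_B)$. By lemma~\ref{lem:generic} this is at most $r(Z)$.
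\end{proof}

\section{Knot surgery along Lagrangian tori}
\label{sec:tori}

Fix a closed oriented surface $\Sigma$ of genus $h\geq 1$ and an integer $n\geq 3$. Choose a disc $D\subset\Sigma$ and disjoint discs $D_1,D_2,D_3$ in its interior. Let $\Sigma^\circ$ be the complement of the interiors of the $D_i$. Take smooth loops $\rho_1,\ldots,\rho_s$ in $\Sigma\setminus D$, with $s=0$ allowed, and put
$$
G=\pi_1(\Sigma)/\langle\!\langle\rho_1,\ldots,\rho_s\rangle\!\rangle.
$$
Every finitely presented group arises in this way.

Write $T^2=S^1_a\times S^1_b$. The graphs $L_i=\{(b,\rho_i(b))\}$ are circles in $S^1_b\times\Sigma^\circ$, and they are disjoint after a small perturbation. For the product form on $T^2\times\Sigma$, the tori $S^1_a\times L_i$ and $T^2\times\pt$ are symplectic with trivial normal bundle.

Let $X_0$ be the following symplectic sum~\cite{Go}. We sum with a copy of $E(1)$ along each $S^1_a\times L_i$. We also sum with $E(1)$, $E(1)$ and $E(n-2)$ along the fibres over the centres of $D_1$, $D_2$ and $D_3$. Thus $T^2\times D_i$ is replaced by a \emph{block} $B_i$, the exterior of a fibre in an elliptic surface. We choose the gluing so that each of the circles
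\begin{equation}
\label{eqn:circles}
S^1_a\times\pt,\qquad S^1_b\times\pt,\qquad \pt\times\bd D_i
\end{equation}
in $\bd B_i=T^2\times\bd D_i$ bounds an embedded disc in $B_i$. The first two are vanishing cycles, and the third bounds a section (see~\cite{GS}). After an isotopy in a collar, this holds for any position of the points in~\eqref{eqn:circles}.

The exterior of a fibre in $E(l)$ is simply connected, so $\pi_1(X_0)=G$. When $s=0$, the manifold $X_0$ is the elliptic surface with a section over $\Sigma$ with $\chi_h=n$. In general $X_0$ is the union of simply connected pieces and $S^1_a\times M$, where $M$ is the exterior of $L_1\cup\cdots\cup L_s$ in $S^1_b\times\Sigma^\circ$. On $S^1_a\times M$ the symplectic form is the product form. The part of $X_0$ over $D$ is the exterior of a fibre in $E(n)$, so $b^\pm(X_0)\geq 4$.

For $i=1,2$ we have a torus of square zero
$$
t_i=S^1_a\times\pt\times\bd D_i .
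$$
Join $\bd D_i$ to $\bd D_3$ by an arc in $D\cap\Sigma^\circ$, and cap the annulus $\pt\times S^1_b\times(\text{arc})$ with two vanishing discs. This gives a sphere $\sigma_i$ of square $-2$. It meets $t_i$ transversely in one point and misses the other torus. We orient it so that $\sigma_i\cdot t_i=1$.

Now let $\gamma_1,\ldots,\gamma_k\in H_1(\Sigma;\ZZ)$ be arbitrary classes. Fix an embedded arc $e_0\subset D\cap\Sigma^\circ$ from $\bd D_1$ to $\bd D_2$. Pushing $D_2$ around a loop gives an embedded arc $e_j\subset\Sigma^\circ$ from $\bd D_1$ to $\bd D_2$ such that $e_j-e_0$, closed up inside $D_1$ and $D_2$, represents $\gamma_j$.

Choose $2k$ distinct levels $b_1,b_1',\ldots,b_k,b_k'\in S^1_b$. Place a copy of $e_0$ at level $b_j$ and a copy of $e_j$ at level $b_j'$. At each level the removed neighbourhoods of the $L_i$ are finitely many small discs, and we isotope the arc off them.

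For each of these $2k$ arcs $e$, a thin regular neighbourhood of $\bd D_1\cup e\cup\bd D_2$ in its level is a pair of pants $Q\subset M$. Let $C$ be its third boundary circle. The tori $S^1_a\times C$ are disjoint and Lagrangian. We call them $T_j$ and $T_j'$, according to the level. Because of the homology $S^1_a\times Q$, they can be oriented so that
\begin{equation}
\label{eqn:class}
[T_j]=[T_j']=[t_1]+[t_2].
\end{equation}

Put $n_j=7^{j-1}$, and let $K_j$ be the $(n_j,1)$-cable of the trefoil. It is a fibred knot, with Alexander polynomial
$$
\Delta_j(x)=x^{n_j}-1+x^{-n_j}.
$$

\begin{defn}
\label{def:X}
The manifold $X=X(\gamma_1,\ldots,\gamma_k)$ is obtained from $X_0$ by knot surgery~\cite{FS} with $K_j$ along both $T_j$ and $T_j'$, for $1\leq j\leq k$. Explicitly, we replace a solid torus neighbourhood of each $C\subset M$ by the exterior of the knot and take the product with $S^1_a$. The longitude of the knot goes to the meridian of $C$. The meridian of the knot goes to the push-off of $C$ along $Q$.
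\end{defn}

Let $M'$ be the three-manifold so obtained from $M$. Collapsing the knot exteriors to solid tori gives a degree one map $f:X\to X_0$. It is an isomorphism on homology, and we use it to identify the (co)homology groups of $X$ and $X_0$.

\begin{prop}
\label{prop:homeo}
The manifold $X$ is symplectic and homeomorphic to $X_0$, and $f$ is an isomorphism on fundamental groups.
\end{prop}

\begin{proof}
By~\eqref{eqn:class}, the Poincar\'e dual of $\sigma_1$ evaluates to $1$ on each of the $2k$ tori. Represent it by a closed form $\theta$. After adding an exact form, $\theta$ restricts to a positive area form on each torus. For small $\varepsilon>0$ the form $\omega+\varepsilon\theta$ is symplectic and makes all these tori symplectic. Knot surgery with fibred knots along symplectic tori gives a symplectic manifold~\cite{FS}.

For the other statements we perform the surgeries one at a time. Let $T=S^1_a\times C$ be one of the tori. The circle $\pt\times C$ bounds an embedded disc, made of $\pt\times Q$ and sections of $B_1$ and $B_2$. The circle $S^1_a\times\pt\subset T$ also bounds an embedded disc. To find it, join $C$ to $S^1_b\times\bd D_3$ by an arc in $M$ which leaves $C$ on the side opposite to $Q$ and then misses $Q$ and all the other circles. Take its product with $S^1_a$ and cap with a vanishing disc in $B_3$. The two discs are disjoint away from $T$, and they miss all the other tori. So they are still present after the earlier surgeries.

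Let $V$ be the union of a tubular neighbourhood of $T$ and neighbourhoods of the two discs. It is simply connected with connected boundary, and $H_2(V)=\ZZ[T]$. So $V$ is spin. Let $V_K$ be the result of the knot surgery inside $V$. The two discs kill the $S^1_a$ factor and the meridian of the knot, which normally generates the knot group. So $V_K$ is simply connected too. By van Kampen's theorem, the collapsing map is an isomorphism on the fundamental groups of the closed manifolds.

The collapsing map $V_K\to V$ is the identity near the boundary and an isomorphism on homology. Moreover, a spin structure on the boundary of a knot exterior extends over it exactly when it extends over the solid torus in which the longitude bounds. Hence $V_K$ has a spin structure which agrees with that of $V$ on the boundary, and $V\cup_\bd -V_K$ is spin.

We now apply Boyer's theorem~\cite[theorem 0.7 and proposition 0.8]{Bo}. Consider two compact simply connected spin four-manifolds with connected boundary and equal Kirby-Siebenmann invariants. Suppose that a homeomorphism of their boundaries is compatible, in the homology sequences of the pairs, with an isometry of their intersection forms, and that the union along it is spin. The theorem says that it then extends to a homeomorphism of the four-manifolds. So $V_K$ is homeomorphic to $V$ relative to the boundary, and the surgery does not change the homeomorphism type.
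\end{proof}

\begin{prop}
\label{prop:upper}
For every norm on $H^1(X;\RR)$ there is a constant $C$ such that $c_X(\phi)\leq C\|\phi\|$ for all primitive $\phi$.
\end{prop}

\begin{proof}
Below, $C_1$ and $C_2$ are constants independent of $\phi$. The map $\pi_1(M')\to\pi_1(X)$ is onto, and it is trivial on each boundary torus. So $\phi$ restricts to a primitive class of $M'$ which vanishes on $\bd M'$.

Fix a triangulation of $M'$. Represent a basis of $H^1(X;\ZZ)$ on $M'$ by simplicial cocycles which vanish on the boundary. Then $\phi$ is represented by such a cocycle with values at most $C_1\|\phi\|$ in absolute value. The dual normal surface $S$ is closed and cooriented. The number of its normal discs, and hence the sum of the genera of its components, is at most $C_2\|\phi\|$.

Suppose that two components of $S$ are both cooriented into, or both out of, one complementary region. Then we tube them together, which preserves the class and the total genus. When no such pair is left, the dual graph of $S$ is a directed path or a directed cycle. Since $\phi$ is primitive, it is a cycle of length one. So $S$ is connected, of some genus $g\leq C_2\|\phi\|$.

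The hypersurface $S^1_a\times S\subset X$ is dual to $\phi$ and has $b_1=2g+1$. By the computations of~\cite[section 9]{OS3} and~\cite{JM}, the number $r(S^1\times S)$ is at most exponential in $g$. The result follows.
\end{proof}

\section{Basic classes of the cyclic covers}
\label{sec:covers}

Let $X=X(\gamma_1,\ldots,\gamma_k)$ and fix a primitive $\phi\in H^1(X;\ZZ)$. We have $H^1(X;\ZZ)=\mathrm{Hom}(G,\ZZ)\subset H^1(\Sigma;\ZZ)$, so we may put
$$
p_j=\phi(\gamma_j),\qquad N=\sum_{j=1}^k|p_j|.
$$
Let $\ell$ be a positive integer divisible by every non-zero $p_j$, and let $m=2\ell$. Denote by $\tilde X$ and $\tilde X_0$ the $m$-fold cyclic covers of $X$ and $X_0$ defined by $\phi$. Each torus $T_j$, $T_j'$ lies in a simply connected subset. So it has $m$ lifts, and $\tilde X$ is obtained from $\tilde X_0$ by knot surgery along all of them. We identify the homology of $\tilde X$ and $\tilde X_0$ by the lift of $f$, and we identify $H_2$ with $H^2$ by Poincar\'e duality.

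Index the lifts of the blocks $B_1$ and $B_2$ by the set $\cV=\{1,2\}\times\ZZ/m$. We do this so that the generator of the deck group adds $1$ to the second index, and so that the lifts of $e_0$ join $(1,\nu)$ to $(2,\nu)$. The lifts of $e_j$ then join $(1,\nu)$ to $(2,\nu+p_j)$. For each $v\in\cV$ we have lifts $t_v$ and $\sigma_v$, with
\begin{equation}
\label{eqn:dual}
\sigma_v\cdot t_{v'}=\delta_{vv'}.
\end{equation}

Let $\Lambda_j$ be the graph with vertex set $\cV$ whose edges are the lifts of $e_0$ and $e_j$, and let $E_j$ be its set of edges. Every vertex has valence two, and every edge joins a vertex of type $1$ to a vertex of type $2$. So $\Lambda_j$ is a disjoint union of cycles of even length. If $p_j\neq 0$ there are $|p_j|$ cycles, one for each residue class of the second index modulo $p_j$. The edges of $\Lambda_j$ correspond to the lifts of $T_j$ and $T_j'$. Lifting the homology $S^1_a\times Q$ shows that the torus of an edge with ends $v,v'$ has class $t_v+t_{v'}$.

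For $x\in\ZZ^{E_j}$, let $\delta x\in\ZZ^{\cV}$ assign to each vertex the sum of the values of $x$ on its two edges. For $y\in\ZZ^{\cV}$ put $t(y)=\sum y_vt_v$. Define
$$
\pi:H^2(\tilde X;\RR)\to\RR^{\cV},\qquad \pi(\kappa)_v=\tfrac12\langle\kappa,\sigma_v\rangle .
$$
By~\eqref{eqn:dual} we have $\pi(2t(y))=y$.

\begin{lem}
\label{lem:product}
The manifold $\tilde X_0$ has a basic class, and $\pi(\kappa')=0$ for each of its basic classes $\kappa'$. Moreover, up to an overall sign,
\begin{equation}
\label{eqn:product}
w_{\tilde X}(\kappa)=\sum w_{\tilde X_0}(\kappa')\prod_{j=1}^k(-1)^{o(x_j)}.
\end{equation}
Here $o(x_j)$ is the number of zero entries of $x_j$, and the sum runs over all expressions
\begin{equation}
\label{eqn:expr}
\kappa=\kappa'+2\sum_{j=1}^k n_j\,t(\delta x_j),\qquad x_j\in\{-1,0,1\}^{E_j},
\end{equation}
with $\kappa'$ a basic class of $\tilde X_0$.
\end{lem}

\begin{proof}
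The manifold $\tilde X_0$ is symplectic with $b^+>1$. By Taubes~\cite{T1,T2}, its canonical spin$^c$ structure has invariant $\pm1$, and no other spin$^c$ structure with the same real Chern class has non-zero invariant. This gives a basic class.

The classes $t_v$ and $\sigma_v+t_v$ are non-zero and are represented in $\tilde X_0$ by tori of square zero. The second is obtained by smoothing the intersection point of $\sigma_v$ and $t_v$. By the adjunction inequality every basic class vanishes on both, and hence on $\sigma_v$.

Finally we use the knot surgery formula of~\cite{FS}. It holds for any torus $T$ of square zero with non-zero real homology class in a manifold with $b^+>1$, by~\cite[theorem 1.1]{T4} and~\cite{MT}. It says that surgery along $T$ with a knot $K$ multiplies $\sum w(\kappa)e^\kappa$ by $\pm\Delta_K(e^{2T})$. Our tori have non-zero classes by~\eqref{eqn:dual}. Applying the formula to each in turn and expanding the product gives~\eqref{eqn:product}.
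\end{proof}

The different values of $j$ are kept apart by an elementary fact.
\begin{equation}
\label{eqn:digits}
\text{An integer has at most one expression } \sum_{j=1}^k n_jd_j \text{ with } d_j\in\{-3,\ldots,3\}.
\end{equation}

Let $\cL_j$ be the set of cycles of $\Lambda_j$ if $p_j\neq0$, and let $\cL_j$ be empty if $p_j=0$. The disjoint union $\cL$ of the $\cL_j$ has $N$ elements. On each $c\in\cL$ choose a vertex $u(c)=(1,\nu)$ of type $1$, and put $u'(c)=(1,\nu+\ell)$. This is another vertex of the same cycle. Writing $[v]$ for the basis vectors of $\ZZ^{\cV}$, we define, for $I,J\subset\cL$,
$$
y_j(I,J)=\sum_{c\in I\cap\cL_j}[u(c)]-\sum_{c\in J\cap\cL_j}[u'(c)].
$$
The entries of $y_j(I,J)$ lie in $\{-1,0,1\}$. Fix a basic class $\kappa_0$ of $\tilde X_0$ and set
$$
\kappa(I,J)=\kappa_0+2\sum_{j=1}^k n_j\,t\bigl(y_j(I,J)\bigr).
$$

\begin{prop}
\label{prop:diag}
For every $I\subset\cL$, the class $\kappa(I,I)$ is a basic class of $\tilde X$.
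\end{prop}

\begin{proof}
Apply $\pi$ to an expression~\eqref{eqn:expr} of $\kappa(I,I)$. We get $\sum n_j\,\delta x_j=\sum n_j\,y_j(I,I)$. The entries of $\delta x_j$ lie between $-2$ and $2$. So~\eqref{eqn:digits} gives $\delta x_j=y_j(I,I)$ for all $j$, and then $\kappa'=\kappa_0$. Hence~\eqref{eqn:product} is $w_{\tilde X_0}(\kappa_0)$ times a product with one factor for each cycle $c$ of each $\Lambda_j$. This factor is the sum of $(-1)^{o(x)}$ over the functions $x$ from the edges of $c$ to $\{-1,0,1\}$ for which $\delta x$ equals $y_j(I,I)$ on $c$.

Orient $c$, and change the sign of $x$ on the edges which end at a vertex of type $1$. Call the result $\bar x$. Then $\delta x$ is the jump of $\bar x$ at each vertex of type $1$, and minus the jump at each vertex of type $2$.

If $c\notin I$, then $\bar x$ is constant. There are three solutions. Each has an even number of zeros, since $c$ has even length. So the factor is $3$.

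If $c\in I$, then $\bar x$ jumps by $1$ at $u(c)$, jumps by $-1$ at $u'(c)$, and is constant on the two arcs between them. Its values on these arcs are $(1,0)$ or $(0,-1)$. Both arcs have even length, since their ends have the same type. So the factor is $2$.

All the factors are non-zero, and the result follows.
\end{proof}

The next result says that few of the classes $\kappa(I,J)$ can be made basic by a correction from a subspace of small dimension.

\begin{prop}
\label{prop:off}
Let $H\subset H^2(\tilde X;\RR)$ be a linear subspace of dimension at most $b$. For each $I\subset\cL$ there are at most $7^{kb}$ subsets $J\subset\cL$ such that $\kappa(I,J)+H$ contains a basic class of $\tilde X$.
\end{prop}

\begin{proof}
Suppose that $\kappa(I,J)+\xi$ is basic, with $\xi\in H$. By lemma~\ref{lem:product} it has an expression~\eqref{eqn:expr}. Applying $\pi$ gives
$$
\pi(\xi)=\sum_{j=1}^k n_jd_j,\qquad d_j=\delta x_j-y_j(I,J)\in\{-3,\ldots,3\}^{\cV}.
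$$
So each coordinate of $\pi(\xi)$ lies in a fixed set of $7^k$ integers. A vector of the subspace $\pi(H)$ is determined by a suitable fixed set of at most $b$ of its coordinates. Hence there are at most $7^{kb}$ possibilities for $\pi(\xi)$.

It remains to see that $I$ and $\pi(\xi)$ determine $J$. By~\eqref{eqn:digits}, $\pi(\xi)$ determines all the $d_j$. For $c\in\cL_j$ and $y\in\ZZ^{\cV}$, let $s_c(y)$ be the sum of $y$ over the vertices of $c$ of type $1$, minus its sum over those of type $2$. Each edge has one end of each type, so $s_c(\delta x_j)=0$. Therefore
$$
s_c(d_j)=-s_c\bigl(y_j(I,J)\bigr)=\mathbf{1}_J(c)-\mathbf{1}_I(c),
$$
where $\mathbf{1}_I$ and $\mathbf{1}_J$ are the indicator functions. This decides whether $c\in J$.
\end{proof}

\section{Proof of main results}
\label{sec:proofs}

\begin{proof}[Proof of theorem~\ref{thm:0}]
Each entry~\eqref{eqn:matrix} is a linear combination of distinct exponential functions of $z$. So for generic $z$, the entry $A_z(\alpha_1,\alpha_2)$ is non-zero exactly when some basic class restricts to $\alpha_1$ and $\alpha_2$. Choose such a $z$ for which proposition~\ref{prop:rank} also holds.

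The $q\times q$ matrix with entries $A_z(\kappa_i|_{X_1},\kappa_j|_{X_2})$ has non-zero diagonal, and it vanishes for $i<j$ by hypothesis. It therefore has rank $q$. Hence $q\leq\operatorname{rank}A_z\leq r(Z)$.
\end{proof}

The two remaining theorems come from the following estimate.

\begin{prop}
\label{prop:lower}
Let $X=X(\gamma_1,\ldots,\gamma_k)$, and let $Y\subset X$ be a connected smooth hypersurface dual to a primitive class $\phi$. Then
$$
2\log_2 r(Y)+2k\,b_1(Y)\log_2 7\ \geq\ \sum_{j=1}^k|\phi(\gamma_j)| .
$$
In particular $c_X(\phi)\geq\frac{1}{6k}\sum_j|\phi(\gamma_j)|$.
\end{prop}

\begin{proof}
We keep the notation of section~\ref{sec:covers}, and choose $\ell$ and the vertices $u(c)$ in terms of $Y$. Let $W$ be $X$ cut open along $Y$; it is connected. The infinite cyclic cover of $X$ is a union of copies $W_\nu$ of $W$, for $\nu\in\ZZ$, where $W_\nu$ lies between lifts $Y_\nu$ and $Y_{\nu+1}$ of $Y$.

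The torus $t_1$ misses the surgery tori. So it lies in $X$, and it lifts to tori $t_{(1,\nu)}$ in the infinite cover. The lift of $f$ to the infinite covers is a homology isomorphism which preserves intersection numbers. So that cover also contains a compact $2$-cycle $\Theta$ of square $2$, corresponding to a lift of $\sigma_1+2t_1$. By compactness there is an $R$ such that the interior of $W_{-R}\cup\cdots\cup W_R$ contains $t_{(1,0)}$ and $\Theta$.

Choose $\ell>2R+1+\max|p_j|$, divisible by all the non-zero $p_j$. Then $\tilde X$ is the union of
$$
W'=W_0\cup\cdots\cup W_{\ell-1}\qquad\text{and}\qquad W''=W_\ell\cup\cdots\cup W_{2\ell-1}.
$$
The interval $R\leq\nu\leq\ell-1-R$ contains every residue class modulo each non-zero $p_j$. So we may take each $u(c)=(1,\nu)$ with $\nu$ in this interval. Then $t_{u(c)}$ lies in the interior of $W'$, and $t_{u'(c)}$ lies in the interior of $W''$. Each of $W'$ and $W''$ also contains a translate of $\Theta$.

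Take an arc in $W'$ from $Y_0$ to $Y_\ell$ which misses all these cycles. Remove a tubular neighbourhood of it from $W'$ and add it to $W''$. This gives a splitting
$$
\tilde X=X_1\cup_Z X_2,\qquad Z\cong Y\#(-Y),
$$
with $b^+(X_1)>0$ and $b^+(X_2)>0$. We have $r(Z)=r(Y)^2$ and $b_1(Z)=2b_1(Y)$.

The Poincar\'e dual of $t_{u(c)}$ vanishes on $X_2$, and that of $t_{u'(c)}$ vanishes on $X_1$. Hence $\kappa(I,J)$ agrees with $\kappa(I,I)$ on $X_1$ and with $\kappa(J,J)$ on $X_2$. Any other class with these two properties lies in $\kappa(I,J)+H$, where
$$
H=\ker\bigl(H^2(\tilde X;\RR)\to H^2(X_1;\RR)\oplus H^2(X_2;\RR)\bigr).
$$
By the Mayer-Vietoris sequence, $\dim H\leq 2b_1(Y)$.

Write $I\to J$ if some basic class of $\tilde X$ agrees with $\kappa(I,I)$ on $X_1$ and with $\kappa(J,J)$ on $X_2$. By proposition~\ref{prop:diag} we have $I\to I$. By proposition~\ref{prop:off}, for each $I$ there are at most $7^{2kb_1(Y)}$ sets $J$ with $I\to J$.

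Now select subsets of $\cL$ one at a time. After selecting $I_i$, discard all $J$ with $I_i\to J$, and take $I_{i+1}$ among the subsets that remain. There are $2^N$ subsets, so this produces $I_1,\ldots,I_q$ with
$$
q\geq 2^N\,7^{-2kb_1(Y)}.
$$
By construction $I_i\to I_j$ fails for $i<j$. Theorem~\ref{thm:0}, applied to the basic classes $\kappa(I_i,I_i)$, gives $r(Y)^2\geq q$. This is the first inequality. The second follows because $\log_2 7<3$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:B}]
Let $X_0$ be the manifold of section~\ref{sec:tori} for a presentation of $G$ as a quotient of $\pi_1(\Sigma)$, with $n=3$. Put $k=2h$ and fix a basis $\beta_1,\ldots,\beta_k$ of $H_1(\Sigma;\ZZ)$. The function $\sum|\phi(\beta_j)|$ is a norm on $H^1(X_0;\RR)\subset H^1(\Sigma;\RR)$. Given any other norm, there is therefore an integer $\lambda>0$ such that
$$
\lambda\sum_{j=1}^k|\phi(\beta_j)|\geq 6k\,\|\phi\|\qquad\text{for all }\phi.
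$$
Take $X=X(\lambda\beta_1,\ldots,\lambda\beta_k)$. It is symplectic and homeomorphic to $X_0$ by proposition~\ref{prop:homeo}. The two inequalities in~\eqref{eqn:main} are propositions~\ref{prop:lower} and~\ref{prop:upper}.

By~\eqref{eqn:class} and the knot surgery formula,
$$
\sum_\kappa w_X(\kappa)e^\kappa=\pm\Bigl(\sum_\kappa w_{X_0}(\kappa)e^\kappa\Bigr)\prod_{j=1}^k\Delta_j\bigl(e^{2(t_1+t_2)}\bigr)^2 .
$$
Up to sign, the right hand side does not depend on $\lambda$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:A}]
Repeat the previous proof with $s=0$ and $n=\chi_h(E)$, so that $X_0=E$. It remains to find the three-tori. A primitive class in $H^1(E;\ZZ)=H^1(\Sigma;\ZZ)$ is dual to a simple closed curve in $\Sigma$, which we may take disjoint from $D$. Its preimage in $E$ is a smooth three-torus dual to the class. A homeomorphism $E\to X$ carries these tori to locally flat three-tori dual to all the primitive classes of $X$.
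\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:C}]
The function $c_X$ is invariant under diffeomorphisms. By~\eqref{eqn:main} it takes each value on only finitely many primitive classes. So the elements of a basis of $H^1(X;\ZZ)$ have finite orbits, and the diffeomorphism group acts through a finite group. Every element of $\mathrm{Sp}(2h,\ZZ)$ is induced by a diffeomorphism of $\Sigma$ which is the identity on $D$. Such a diffeomorphism lifts to $E$, and so gives a homeomorphism of $X$. This proves (1).

For (2), take $G=\ZZ$ in theorem~\ref{thm:B}. Since $b^\pm(X_0)\geq4$, we have $b_2(X_0)-|\sigma(X_0)|\geq 6$, where $\sigma(X_0)$ is the signature. Hambleton and Teichner~\cite{HT} show that a closed oriented four-manifold with infinite cyclic fundamental group which satisfies this inequality is homeomorphic to $P\#(S^1\times S^3)$, with $P$ simply connected. Now choose the norm for which a generator of $H^1(X_0;\ZZ)$ has length $N$.
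\end{proof}

\end{document}
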